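\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\e}{\mathrm e}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Sally modules of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases:} Cohen-Macaulay local ring, Sally module, Hilbert coefficients, associated graded ring, matrix pencil.
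\endgraf
{\it 2020 Mathematics Subject Classification:} 13D40, 13A30, 13H10.}

\begin{abstract}
The Sally modules of $\m$-primary ideals $I$ with $\e_1(I)=\e_0(I)-\ell_A(A/I)+2$ are classified over Cohen-Macaulay local rings $(A,\m)$ of any dimension $d\ge2$ and any characteristic. The resulting Hilbert functions and the depths of the associated graded rings are computed. The proof passes through a structure theorem, valid in every rank, for the ideals with $\e_2(I)=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\ge 2$ whose residue field $k$ is infinite. Fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of it. Inside the polynomial ring $A[t]$ we have the Rees algebras $R=A[It]$ and $T=A[Qt]$, and we set
$$G=R/IR,\qquad B=T/\m T=k[X_1,\dots,X_d],\qquad S=IR/IT,$$
where $X_i$ is the class of $a_it$. The graded $T$-module $S=\bigoplus_{n\ge1}I^{n+1}/Q^nI$ is the Sally module, introduced by W. V. Vasconcelos \cite{V}. The Hilbert coefficients $\e_i=\e_i(I)$ are defined by
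$$\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\e_i\binom{n+d-i}{d-i}\qquad(n\gg0).$$
The \emph{rank} of $S$, by which we mean its length at the prime ideal $\m T$, is
$$s=\e_1-\e_0+\ell_A(A/I).$$
The module $S$ controls $\depth G$. It also controls the part of the Hilbert function that is not visible from $\e_0$ and $\e_1$, namely
$$\nu(n)=\ell_A(A/I^{n+1})-\e_0\binom{n+d}{d}+\e_1\binom{n+d-1}{d-1},\qquad \Phi_I(z)=\sum_{n\ge0}\nu(n)z^n .$$

By theorems of C. Huneke \cite{Hu} and A. Ooishi \cite{O}, $s=0$ means $I^2=QI$. J. Sally \cite{Sa} described the ideals with $s=1$ and $\e_2\ne0$. S. Goto, K. Nishida, and K. Ozeki took up the case $s=1$, $\e_2=0$ in \cite{GNO1} and completed it in \cite{GNO2}.

\begin{thm}[Goto-Nishida-Ozeki \cite{GNO2}]\label{rankone}
One has $s=1$ if and only if $S$ is isomorphic to an ideal of $B$ generated by $c\ge1$ independent linear forms. In that case $I^3=QI^2$ and $\Phi_I(z)=(1-z)^{c-d}$.
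\end{thm}

The case $s=2$ is recorded as open in \cite[p.~883]{GNO2}; see also \cite{K1} and \cite[4.4]{RV}. The closest results known to us are due to S. Kumashiro \cite{K1}. Assuming both $I^3=QI^2$ and $\m I^2\subseteq QI$, he described $S$ when $\e_2\ge s-1$, and also in some cases where $\ell_A(I^2/QI)\le 4$. Our main theorem gives the structure in rank two with no additional hypothesis. We write $\mathrm r_Q(I)$ for the reduction number.

\begin{thm}\label{main}
The equality $\e_1=\e_0-\ell_A(A/I)+2$ holds if and only if, for a suitable choice of generators of $Q$, the graded $T$-module $S$ is of one of the following types, all the sequences being exact.
\begin{itemize}
\item[(a)] $0\to B(-1)\to S\to B(-2)\to0$.
\item[(b)] $0\to (X_1,\dots,X_c)B\to S\to B(-1)\to0$, where $1\le c\le d$.
\item[(c)] $0\to (X_1,\dots,X_c,q)B\to S\to B(-1)\to0$, where $1\le c<d$ and $q$ is a quadratic form outside $(X_1,\dots,X_c)B$.
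\item[(d)] $0\to B(-2)\to B(-1)^3\to S\to0$, where $d\ge3$ and the first map has entries $X_1,X_2,X_3$.
\item[(e)] $S\cong(X_1,\dots,X_b,\pi X_{b+1},\dots,\pi X_c)D[X_1,\dots,X_d]$, where $2\le b\le c\le d$ and $D$ is a factor ring of $A/Q$ of length two with maximal ideal $\pi D$.
\item[(f)] $0\to S\to B^2\to N\to0$, where $N$ is the cokernel of a two-rowed matrix of linear forms over a polynomial ring $k[X_1,\dots,X_u]\supseteq B$, the map $B^2\to N$ is the natural one, and $\dim N\le d-2$.
\end{itemize}
Every type occurs. Writing $\theta=1/(1-z)$, the invariants are as follows.
$$\begin{array}{l|c|c|c|l}
\text{type}&\e_2&\mathrm r_Q(I)&\depth G&\Phi_I(z)\\ \hline
\mathrm{(a)}&3&3&\ge d-1&(2+z)\theta^{d-1}\\
\mathrm{(b)},\ c=1&2&2&\ge d-1&2\theta^{d-1}\\
\mathrm{(b)},\ c\ge2&1&2&d-c&\theta^{d-1}+\theta^{d-c}\\
\mathrm{(c)}&1&3&d-c-1&\theta^{d-1}+(1+z)\theta^{d-c-1}\\
\mathrm{(d)}&1&2&d-2&\theta^{d-1}+\theta^{d-2}\\
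\mathrm{(e)}&0&2&d-c&\theta^{d-b}+\theta^{d-c}\\
\mathrm{(f)}&0&2\text{ or }3&\depth N&\text{the Hilbert series of }N
\end{array}$$
\end{thm}

The modules $N$ in type (f) are listed by the Kronecker-Weierstrass theory of matrix pencils, and Proposition \ref{pencil} gives their Hilbert series and depth in closed form. This leads to one formula covering all six types. Consider finite, possibly empty, sequences $\alpha=(\alpha_1,\dots,\alpha_\rho)$ and $\beta=(\beta_j)$ of non-negative integers and $\gamma=(\gamma_l)$ of positive integers. With $|\cdot|$ denoting the sum of the entries, put
$$\Phi_{\alpha,\beta,\gamma}(z)=\theta^{\rho}\Big(2+|\alpha|(\theta-1)+\sum_l(\theta^{\gamma_l}-1)\Big)+\sum_j\sum_{\bn\in\mathbb Z_{\ge0}^\rho}\max\{0,\beta_j-\bn\cdot\alpha\}\,z^{|\bn|+1}.$$
We call $\sum_i(\alpha_i+1)+\sum_j(\beta_j+1)+|\gamma|$ the \emph{size} of the triple $(\alpha,\beta,\gamma)$.

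\begin{thm}\label{hilb}
The series $\Phi_I$ of the ideals with $\e_1=\e_0-\ell_A(A/I)+2$, taken over all dimensions $d\ge2$, are exactly the series $\Phi_{\alpha,\beta,\gamma}$. For fixed $d$ and $k$, those arising from ideals with $I^3=QI^2$ are exactly the series $\Phi_{\alpha,\beta,\gamma}$ of triples of size at most $d$ whose pole at $z=1$ has order less than $d$.
\end{thm}

Rank two therefore behaves very differently from rank one. In rank one there are $d$ possible series, and the Hilbert function is a polynomial for $n\ge1$. In rank two the number of series grows faster than any polynomial in $d$, and the Hilbert function may differ from the Hilbert polynomial up to $n=d-3$, although $I^3=QI^2$ (Example \ref{large}). One point is left open: for fixed $d\ge3$ we do not decide which triples of size greater than $d$ come from ideals of type (f) with $\mathrm r_Q(I)=3$. For $d=2$ this is settled in Corollary \ref{dimtwo}.

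Types (e) and (f) are obtained from the next theorem, which treats the case $\e_2=0$ in all ranks at once. Extend $a_1,\dots,a_d$ to generators $a_1,\dots,a_u$ of $I$, and let $P=A[X_1,\dots,X_u]$ act on $R$-modules through $X_i\mapsto a_it$.

\begin{thm}\label{e2}
For arbitrary $s$, conditions $(1)$ and $(2)$ below are equivalent.
\begin{itemize}
\item[$(1)$] $\e_2=0$.
\item[$(2)$] There is an ideal $J\supseteq I$ such that $J^2=QJ$ and the $R$-module $N=\bigoplus_{n\ge0}J^{n+1}/I^{n+1}$ has dimension at most $d-2$.
\end{itemize}
Under these conditions one has the following.
\begin{itemize}
\item[(i)] $\ell_A(J/I)=s$, and $J$ is the largest ideal containing $I$ with the same $\e_0$ and $\e_1$.
\item[(ii)] There is an exact sequence $0\to S\to (J/I)\otimes_AT\to N\to0$.
\item[(iii)] The kernel of the surjection $(J/I)\otimes_AP\to N$ is generated in degree one.
\item[(iv)] $\Phi_I$ is the Hilbert series of $N$, and $\depth G=\depth N$ if $s>0$.
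\end{itemize}
\end{thm}

Conversely, every module with a presentation as in (iii) occurs (Corollary \ref{converse}). By (i), $J$ is the first coefficient ideal of K. Shah \cite{Sh}. For $d=2$ it is the Ratliff-Rush closure of $I$, and the equivalence of (1) and (2) is then a known form of a theorem of M. Narita \cite{Na}; see \cite[Chapter 3]{RV}. Narita's own criterion, stated in terms of the powers of $I$, fails for $d\ge3$ \cite{CPR}, and its extension in \cite{P2} assumes $\e_2=\dots=\e_d=0$. The prototypes of Theorem \ref{e2} for $s=1$ are \cite[Corollary 2.6]{GNO1} and \cite[Proposition 2.6]{GNO2}.

Section 2 sets up our tools, which are a filtration, a hull, and a family of multiplication maps. Theorem \ref{e2} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 contains the computation with pencils. In Section 6 we construct ideals with prescribed Sally modules and prove Theorem \ref{hilb}.

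The notation above is kept throughout, and $\p=\m T$. For a finitely generated graded $T$-module $M$ killed by a power of $\m$ we put $\rank M=\ell_{T_\p}(M_\p)$, and we call $M$ \emph{small} if $\dim M\le d-2$. The zero module is small. Isomorphisms of graded modules preserve degrees.

\section{Preliminaries}

We first record the known facts that will be used.

\begin{prop}[{\cite{V}, \cite[Lemma 2.1, Proposition 2.2]{GNO1}}]\label{basic}
The module $S$ is finitely generated, is killed by a power of $\m$, and has the following properties.
\begin{itemize}
\item[$(1)$] $\rank S=s$, and $\nu(n)=s\binom{n+d-1}{d-1}-\ell_A(S_n)$ for all $n\ge0$.
\item[$(2)$] If $S\neq0$, then $\mathrm r_Q(I)-1$ is the largest degree of a minimal generator of $S$.
\item[$(3)$] If $\depth S<d$, then $\depth G=\depth S-1$. If $\depth S=d$, then $\depth G\ge d-1$.
\end{itemize}
\end{prop}

\begin{prop}[Rossi \cite{Ro}, Huckaba \cite{Hb}]\label{rossi}
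If $\ell_A(I^2/QI)=1$, then $\depth G\ge d-1$. If $\depth G\ge d-1$, then $\e_1=\sum_{n\ge0}\ell_A(I^{n+1}/QI^n)$, that is, $s=\sum_{n\ge1}\ell_A(I^{n+1}/QI^n)$.
\end{prop}

For an ideal $K$ with $Q\subseteq K\subseteq A$, let
$$L(K)=A[t]/KT=\bigoplus_{n\ge0}A/Q^nK .$$
Thus $S\subseteq L(I)$, and $L(I)/S=A[t]/IR$ is the $R$-module studied by T. J. Puthenpurakal in \cite{P1}. Since $T/QT=(A/Q)[X_1,\dots,X_d]$, for $K\subseteq K'$ we have
$$K'T/KT\cong (K'/K)\otimes_AT=(K'/K)[X_1,\dots,X_d],$$
and this module has a filtration with $\ell_A(K'/K)$ factors isomorphic to $B$.

Part (1) of the next lemma extends \cite[Theorem 2.4]{GNO1} to every rank. Filtrations of Sally modules are also used in \cite{K2}, for ideals of reduction number two.

\begin{lem}\label{ambient}
Let $K\supseteq Q$ be an ideal and let $C$ be a small module.
\begin{itemize}
\item[$(1)$] A finitely generated graded submodule of $L(K)$ of rank $r$ has a filtration with $r$ factors, each isomorphic to a nonzero graded ideal of $B$. In particular it is zero if $r=0$.
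\item[$(2)$] $\Ext^1_T(C,M)=0$ if $M$ is a finitely generated reflexive $B$-module or if $M=L(K)$.
\item[$(3)$] If $M\subseteq M'$ are finitely generated graded $T$-modules and $M'/M$ is small, then every graded homomorphism $M\to L(K)$ extends to a graded homomorphism $M'\to L(K)$.
\end{itemize}
\end{lem}

\begin{proof}
For $j\ge0$ let $T^{(j)}=\bigoplus_{n\ge0}Q^{n-j}t^n$, where $Q^i=A$ for $i\le0$. These are $T$-submodules of $A[t]$ with union $A[t]$. We have $T^{(0)}=T$ and $T^{(j)}/T^{(j-1)}\cong(T/QT)(-j)$ for $j\ge1$. Refining this chain, we see that $L(K)$ is the union of an ascending chain of graded submodules which starts from zero and has factors $B(-j)$ with $j\ge0$. Intersect the chain with the given submodule and use $B(-j)\cong X_1^jB$. This proves (1).

If $C\ne0$, the image in $B$ of the annihilator of $C$ has height at least two. So the annihilator contains two elements forming a regular sequence on $B$, and hence on every reflexive $B$-module. This gives the first case of (2). The second follows from the chain above, since $\Ext^1_T(C,-)$ commutes with direct limits. For (3), extend the homomorphism by (2) and take the component of degree zero.
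\end{proof}

Applying (1) to $S$, we obtain nonzero graded ideals $\fa_1,\dots,\fa_s$ of $B$. They are proper because $S_0=0$, and Proposition \ref{basic} (1) becomes
\begin{equation}\label{sum}
\nu(n)=\sum_{i=1}^s\dim_k[B/\fa_i]_n .
\end{equation}
Hence $\e_2\ge0$, as Narita showed, and equality holds exactly when $\height\fa_i\ge2$ for all $i$.

Define the \emph{hull} $\hS$ to be the sum of all finitely generated graded modules $M$ such that $S\subseteq M\subseteq L(I)$ and $M/S$ is small.

\begin{lem}\label{hull}
Let $M$ be one of these modules. If $\Ext^1_T(C,M)=0$ for every small $C$, then $\hS=M$.
\end{lem}

\begin{proof}
Let $M'$ be another such module. Then $C=(M+M')/M$ is small, so it splits off from $M+M'$. Thus $C$ embeds in $L(I)$, and $C=0$ by Lemma \ref{ambient} (1).
\end{proof}

Put $S'=TS_1$. For $x\in I$, multiplication by $xt$ on $A[t]$ carries $IT$ into $I^2tT$. It therefore induces a $T$-linear map of degree one,
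$$\mu_x\colon L(I)\to L(I)/S' .$$
For $y,z\in I$ we denote by $[yz]$ the class of $yzt$ in $S_1$. These classes generate $S_1$ over $A$.

\begin{lem}\label{mult}
The maps $\mu_x$ have the following properties.
\begin{itemize}
\item[$(1)$] $\mu_x(S)\subseteq S/S'$ and $\mu_x(\hS)\subseteq\hS/S'$.
\item[$(2)$] $\mu_x[yz]=\mu_y[xz]$ for all $x,y,z\in I$.
\item[$(3)$] If $S'\subseteq S''\subseteq S$ is a $T$-submodule and $\mu_x(S'')\subseteq S''/S'$ for all $x\in I$, then $S''=S$. The same statement holds after localization at $\p$.
\end{itemize}
\end{lem}

\begin{proof}
Multiplication by $xt$ preserves $IR$, and it induces a $T$-linear endomorphism of $L(I)/S$, which takes small submodules to small submodules. This proves (1). Both sides of (2) are the class of $xyzt^2$. In (3), the preimage of $S''$ in $A[t]$ contains $I$ and is stable under $T$ and $It$, so it contains $IR$. The same argument applies in $T_\p\otimes_TA[t]$.
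\end{proof}

\section{Proof of Theorem \ref{e2}}

We construct $J$ one generator at a time from the filtration of $S$.

\begin{proof}[Proof of Theorem \ref{e2}]
$(1)\Rightarrow(2)$ Take a filtration $0=S^0\subset\dots\subset S^s=S$ with $S^i/S^{i-1}\cong\fa_i$. By \eqref{sum} every $B/\fa_i$ is small. We construct ideals $I=J_0\subset\dots\subset J_s$ such that $F_i=J_iT/IT$ contains $S^i$ and $F_i/S^i$ is small.

Suppose that $J_{i-1}$ has been found. The module $(S^i\cap F_{i-1})/S^{i-1}$ is small and embeds in $\fa_i$, so it is zero. Hence $\fa_i$ embeds in $L(I)/F_{i-1}=L(J_{i-1})$. By Lemma \ref{ambient} (3) this embedding extends to a map $B\to L(J_{i-1})$. Let $h\in A$ represent the image of $1$, and put $J_i=J_{i-1}+(h)$. Then $F_i/F_{i-1}$ is the image of $B$, so $S^i\subseteq F_i$. Moreover $F_i/S^i$ is an extension of a quotient of $B/\fa_i$ by $F_{i-1}/S^{i-1}$, and is therefore small.

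Let $J=J_s$. Then $IR\subseteq JT$ and $JT/IR$ is small. Suppose that $y\in A$ satisfies $yt\cdot IR\subseteq JT$. Multiplication by $yt$ gives a $T$-linear map $JT/IR\to L(J)$, which is zero by Lemma \ref{ambient} (1). Hence $yJ\subseteq QJ$. This applies to every $y\in I$, so $IJ=QJ$. Consequently $JI^{n+1}=Q^{n+1}J$ for all $n\ge0$, and the same argument now applies to every $y\in J$. Thus $J^2=QJ$. It follows that $J\ne A$ and $N=JT/IR$.

$(2)\Rightarrow(1)$ \emph{and assertions} (i), (ii), (iv). Since $J^{n+1}=Q^nJ$, we have $N=JT/IR$, which gives (ii). Comparing ranks we get $\ell_A(J/I)=s$, and then $\nu(n)=\ell_A(N_n)$ by Proposition \ref{basic} (1). As $\dim N\le d-2$, this shows $\e_2=0$. If $s>0$, the middle term of (ii) is Cohen-Macaulay of dimension $d$. Hence $\depth S=\depth N+1<d$, and $\depth G=\depth N$ by Proposition \ref{basic} (3).

The ideals $I$ and $J$ have the same $\e_0$ and $\e_1$, because $N$ is small. If $J'\supseteq I$ also has the same $\e_0$ and $\e_1$, then $\ell_A(J'^{\,n+1}/I^{n+1})=O(n^{d-2})$. So the image of $J'T$ in $L(J)$ has rank zero. It vanishes by Lemma \ref{ambient} (1), whence $J'\subseteq J$.

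\emph{Assertion} (iii). Let $N'$ be the quotient of $(J/I)\otimes_AP$ by the submodule generated by the degree one part of the kernel. The surjection $N'\to N$ is bijective in degrees $0$ and $1$. Since $Q$ kills $J/I$, the module $N'$ is a module over $T/QT=(A/Q)[X_1,\dots,X_d]$, and we have a natural $T$-linear map
$$\sigma\colon JT\to(J/I)\otimes_AT\to N'.$$
Fix $1\le i\le u$, and recall that $JT$ is an $R$-module. The two $T$-linear maps $\xi\mapsto\sigma(a_it\,\xi)$ and $\xi\mapsto X_i\sigma(\xi)$ agree on $J=[JT]_0$, because $N'_1=N_1$. So they agree on $JT$. Thus $\sigma$ is $P$-linear. It is therefore surjective, and it kills $IR$, which is generated by $I$ over $P$. The induced map $N\to N'$ is inverse to $N'\to N$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In Propositions \ref{caseA}, \ref{caseB}, and \ref{caseC} we assume $s=2$. The cases are separated according to the rank of $S'$ and the length of $\hS_0$.

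\begin{prop}\label{caseA}
If $\rank S'=1$, then $S$ is of type {\rm(a)}.
\end{prop}

\begin{proof}
By Lemma \ref{ambient} (1) we may identify $S'$ with an ideal of $B$, so that each $[yz]$ is a linear form. The module $(S/S')_\p$ has length one, and we identify it with the fraction field of $B$. The map $S'\to(S/S')_\p$ induced by $\mu_x$ is then multiplication by an element $\lambda_x$ of this field. By Lemma \ref{mult} (3) we can fix $x\in I$ with $\lambda_x\ne0$. Lemma \ref{mult} (2) gives
$$\lambda_x[yz]=\lambda_y[xz]\quad\text{and}\quad\lambda_x[xy]=\lambda_y[xx]$$
for all $y,z\in I$. Since $S_1\ne0$, it follows that $[xx]\ne0$ and $[xx][yz]=[xy][xz]$ in $B$. Taking $z=y$, we see that the linear form $[xx]$ divides $[xy]^2$, so that $[xy]\in k[xx]$. Then $[yz]\in k[xx]$ for all $y,z$. Thus $\ell_A(I^2/QI)=1$ and $S'\cong B(-1)$.

Proposition \ref{rossi} now gives $\sum_{n\ge2}\ell_A(I^{n+1}/QI^n)=1$. Hence $\ell_A(I^3/QI^2)=1$ and $I^4=QI^3$. So $S/S'$ is a quotient of $B(-2)$, and as it has rank one, it is isomorphic to $B(-2)$.
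\end{proof}

Write $\hS_0=K/I$ and let $F=KT/IT$ be the submodule of $\hS$ that it generates. The rank of $F$ is $\ell_A(\hS_0)$, and the rank of $S+F$ is two. If $\ell_A(\hS_0)=2$, then $(S+F)/F\subseteq L(K)$ has rank zero. In that case $S\subseteq F$ and $\nu(n)=\ell_A([F/S]_n)$ with $F/S$ small. Therefore
\begin{equation}\label{short}
\ell_A(\hS_0)\le1\quad\text{whenever}\quad\e_2\ne0 .
\end{equation}

\begin{prop}\label{caseB}
If $\rank S'=2$ and $\ell_A(\hS_0)=1$, then $S$ is of type {\rm(b)} or {\rm(c)}.
\end{prop}

\begin{proof}
We identify $F$ with $B$ and put $M=S+F$. The submodule $M/F$ of $L(K)$ has rank one, so it is isomorphic to a graded ideal $\fb$ of $B$. This ideal is proper because $[M/F]_0=0$. It contains a nonzero linear form because $S'\not\subseteq F$.

Suppose that $\fb$ is not generated by this form. Then $B/\fb$ is small, and $\fb\to L(K)$ extends to $B$. The image of $1$ is represented by some $h\in A\setminus K$. If $\bar h$ is its class in $L(I)$, then $(M+T\bar h)/M$ is a quotient of $B/\fb$. Hence $\bar h\in\hS_0$, contrary to $h\notin K$. So we have an exact sequence
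$$0\to B\to M\overset{\phi}{\to} B(-1)\to0$$
in which $\phi(S_1)\neq0$. By Lemmas \ref{ambient} (2) and \ref{hull}, $M=\hS$.

Choose $\xi\in S_1$ with $\phi(\xi)=1$. Let $\fa=S\cap B$, and let $\fa'$ be the ideal generated by the linear forms in $\fa$. Then $S'=T\xi+\fa'$, and $T\xi\cap B=\p\xi\subseteq\fa'$ because $\m\xi$ consists of linear forms in $\fa$. Therefore
\begin{equation}\label{linearpart}
S'\cap\fa=\fa' .
\end{equation}
It follows that $\hS/S'=B/\fa'$ and $S/S'=\fa/\fa'$. Since $\rank S'=2$, we may write $\fa'=(X_1,\dots,X_c)$ with $c\ge1$.

The $T$-linear map $\mu_x\colon\hS\to B/\fa'$ kills the submodule $\fa'=\fa'\cdot1$ of $B$. So $\mu_x(\eta)=\phi(\eta)q_x$ for $\eta\in S_1$, where $q_x=\mu_x(\xi)\in[\fa/\fa']_2$. Fix $y,z\in I$ with $\phi[yz]\ne0$. Lemma \ref{mult} (2) reads $\phi[yz]q_x=\phi[xz]q_y$, so every $q_x$ is a scalar multiple of $q_y$. Lift $q_y$ to a quadratic form $q\in\fa$, and put $\fa''=\fa'+(q)$ and $S''=T\xi+\fa''$. The map $\hS\to\hS/S''=B/\fa''$ induced by any $\mu_x$ kills both $\xi$ and $\fa''$. By Lemma \ref{mult} (3) we get $S''=S$, that is, $\fa=\fa''$. The type is (b) if $q\in\fa'$, and (c) otherwise.
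\end{proof}

The next proof uses a Bourbaki sequence, as is done in \cite{K1}.

\begin{prop}\label{caseC}
If $\rank S'=2$, $\hS_0=0$, and $\e_2\ne0$, then $S$ is of type {\rm(b)} with $c=1$, or of type {\rm(d)}.
\end{prop}

\begin{proof}
Assume first that $\pi S\ne0$ for some $\pi\in\m$. Lemma \ref{ambient} (1) gives an exact sequence $0\to\fa\to S\to\fb\to0$ with nonzero proper graded ideals $\fa,\fb$ of $B$. Multiplication by $\pi$ induces a nonzero, hence injective, graded map $\fb\to\fa$. Since $\rank S'=2$, the ideal $\fb$ contains a nonzero linear form, and so does its image in $\fa$. If $\height\fa\ge2$, then $\fa\to L(I)$ extends to $B$, and the image of $1$ is a nonzero element of $\hS_0$. This is excluded, so $\fa$ is generated by one linear form. Then $\fb\to\fa$ is onto, and $\fb\cong\fa\cong B(-1)$.

From now on let $\m S=0$. Then $S$ is a torsionfree $B$-module, and $S^{**}/S$ is small, where $S^{**}$ is the bidual over $B$. The inclusion $S\to L(I)$ extends to $S^{**}$, and the extension is injective because every nonzero submodule of $S^{**}$ meets $S$. By Lemma \ref{hull}, $\hS=S^{**}$.

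Choose linearly independent elements $\xi_1,\xi_2\in S_1$. The saturation of $B\xi_1$ in $\hS$ is reflexive of rank one, hence free. As $\hS$ lives in positive degrees, this saturation is $B\xi_1$. So there is an exact sequence
$$0\to B\xi_1\to\hS\to\fc(m)\to0,$$
where $\fc$ is a graded ideal with $B/\fc$ small. Proposition \ref{basic} (1) gives $\e_2=1-m$, whence $m\le0$. The image of $\xi_2$ is a nonzero element of $\fc_{m+1}$, whence $m\ge-1$. If $m=-1$, then $\fc=B$ and $S=\hS\cong B(-1)^2$, and we are done.

Let $m=0$. Then $\fc$ is proper, and the image of $\xi_2$ is a linear form $X\in\fc$. At a prime ideal of height at least three, $\hS$ has depth at least two, and hence so does $\fc$. Thus all associated primes of $B/\fc$ have height two. Since $\overline B=B/(X)$ is factorial, $\fc=(X,f)$ for a form $f$ of some degree $j\ge1$. Consequently $\hS$ is generated by $\xi_1,\xi_2$ and an element $\xi_3$ of degree $j$, subject to a single relation
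$$g\xi_1+f\xi_2+X\xi_3=0,\qquad g\in B_j .$$
A reflexive $B$-module is free in codimension two, so $\height(g,f,X)=3$. If $\dim_kS_1\ge3$, then $j=1$ and $S=\hS$ is of type (d).

It remains to exclude $\dim_kS_1=2$. In that case $S'=B\xi_1\oplus B\xi_2$ and $\hS/S'\cong\overline B(-j)$. The elements $\mu_x(\xi_1)$ and $\mu_x(\xi_2)$ are forms of degree $2-j$ in $\overline B$ satisfying $g\mu_x(\xi_1)+f\mu_x(\xi_2)=0$. As $f,g$ is a regular sequence of forms of degree $j\ge 2-j$ on $\overline B$, we get
$$\mu_x(\xi_1)=\lambda_xf,\qquad\mu_x(\xi_2)=-\lambda_xg\qquad\text{with }\lambda_x\in k.$$
The forms $f,g$ are linearly independent in $\overline B$, so Lemma \ref{mult} (2) yields $\lambda_x[yz]=\lambda_y[xz]$. If some $\lambda_x$ were nonzero, we would have $\lambda_x^2[yz]=\lambda_y\lambda_z[xx]$ for all $y,z$, and $S_1$ would be one-dimensional. Hence every $\mu_x$ kills $S'$, and $S=S'$ by Lemma \ref{mult} (3). But then $S$ is free and $\hS=S^{**}=S'$, a contradiction.
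\end{proof}

The following lemma bounds the reduction number in type (f).

\begin{lem}\label{cramer}
A module $S$ of type {\rm(f)} is generated in degrees at most two.
\end{lem}

\begin{proof}
Write $N=k[X_1,\dots,X_u]^2/E$, where $E$ is generated by $E_1$. Put $U=k[X_{d+1},\dots,X_u]$ and $\overline E=E/B_+E$. Then
$$S/B_+S\cong\Tor_1^B(N,k)\cong\ker(\overline E\to U^2).$$
Since $B^2\to N$ is onto, there is a bilinear map $v\colon U_1\times k^2\to E_1$ with $v(x,h)-xh\in B^2$. The space $E_1$ is spanned by $S_1$ and the elements $v(x,h)$. So the kernel above is generated over $U$ by $S_1$ and by the Koszul elements $y\,v(x,h)-x\,v(y,h)$, which have degree two.

Any three vectors $v_1,v_2,v_3\in E$ satisfy
$$\det(v_2,v_3)v_1+\det(v_3,v_1)v_2+\det(v_1,v_2)v_3=0.$$
Let $x,y,z\in U_1$, $\eta\in S_1$, and $\det(h,h')=1$. Applying the identity to the triples $\eta,v(x,h),v(y,h')$ and $v(x,h),v(y,h),v(z,h')$, we find
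$$xy\,\eta=0\quad\text{and}\quad z\big(y\,v(x,h)-x\,v(y,h)\big)=0$$
in $\overline E$. Hence the kernel vanishes in degrees at least three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Modules of the six types have rank two, so one implication follows from Proposition \ref{basic} (1). Conversely, let $s=2$. Then $S'\ne0$, so $S'$ has rank one or two. If $\e_2\ne0$, then \eqref{short} and Propositions \ref{caseA}, \ref{caseB}, and \ref{caseC} show that $S$ is of one of the types (a)--(d).

If $\e_2=0$, we apply Theorem \ref{e2}. When $J/I\cong k^2$, assertions (ii) and (iii) say that $S$ is of type (f). Otherwise $J/I\cong D$ for a factor ring $D$ of $A/Q$ of length two, and $N$ is the quotient of $D[X_1,\dots,X_u]$ by linear forms. Since $X_1,\dots,X_d$ generate $N_1$, the remaining variables can be eliminated. So $S$ is an ideal of $D[X_1,\dots,X_d]$ generated by linear forms. The elementary divisor theorem over $D$ brings it into the form (e), by a change of variables that lifts to $\mathrm{GL}_d(A)$. Here $b\ge2$ because $d-b=\dim N\le d-2$.

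We turn to the table. In type (e) the quotient $N=D[X_1,\dots,X_d]/S$ lies in an exact sequence
$$0\to k[X_{c+1},\dots,X_d]\to N\to k[X_{b+1},\dots,X_d]\to0,$$
which gives its Hilbert series and $\depth N=d-c$. In all types, $\Phi_I$ and $\e_2$ now follow from Proposition \ref{basic} (1). By the depth lemma, $\depth S$ is equal to $d$, $d-c+1$, $d-c$, $d-1$ in types (a), (b), (c), (d) respectively, and to $\depth N+1<d$ in types (e) and (f). Proposition \ref{basic} (3) then gives $\depth G$.

In types (b), (d), (e) the module $S$ is generated in degree one. In types (a), (c), (f) it is generated in degrees at most two, by Lemma \ref{cramer} in the last case. A generator of degree two is clearly needed in type (a). It is needed in type (c) as well, because the proof of \eqref{linearpart} applies to any extension of $B(-1)$ by an ideal. Proposition \ref{basic} (2) gives $\mathrm r_Q(I)$. The existence of all the types is shown in Example \ref{types}.
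\end{proof}

\section{Cokernels of two-rowed linear matrices}

In this section we compute the invariants of the modules $N$ of type (f). The Kronecker-Weierstrass form has been applied in a similar way to rings defined by the $2\times2$ minors of such matrices, where nilpotent and scroll blocks interact much as they do below; see \cite{NTV} and the references there. Hilbert series and depth are unaffected by field extension, so we take $k$ algebraically closed.

Let $\Sigma=k[\ve_1,\ve_2]$ and identify $k^2$ with $\Sigma_1$. A \emph{block} is a pair $(m,\Gamma)$, where $\Gamma$ is a subspace of $\Sigma_m$, of one of three kinds:
\begin{itemize}
\item a \emph{scroll block}, with $m\ge0$ and $\Gamma=0$;
\item a \emph{Jordan block} belonging to $\lambda$, with $m\ge1$ and $\Gamma=k\lambda^m$, where $0\ne\lambda\in\Sigma_1$ is taken up to a scalar;
\item a \emph{nilpotent block}, with $m\ge2$ and $\Gamma=k\ve_1^m+k\ve_2^m$.
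\end{itemize}
The space of variables of the block is $\Sigma_m/\Gamma$. Its columns are the vectors
$$\langle\ve_1f\rangle\,\ve_2-\langle\ve_2f\rangle\,\ve_1,$$
where $f$ runs through the monomials of degree $m-1$ and $\langle\cdot\rangle$ denotes the class in $\Sigma_m/\Gamma$. The Kronecker-Weierstrass theorem \cite[Chapter XII]{Ga} states that, after column operations, a linear change of variables, and removal of zero columns, a two-rowed matrix of linear forms is a concatenation of blocks $(m_i,\Gamma_i)$ in disjoint sets of variables. Unused variables count as scroll blocks with $m=0$.

We attach a triple to this decomposition. The sequence $\alpha=(\alpha_1,\dots,\alpha_\rho)$ lists the numbers $m$ of the scroll blocks, and $\beta$ lists the numbers $m-2$ of the nilpotent blocks. The sequence $\gamma$ lists the nonzero numbers
$$\gamma_{\lambda,h}=\sharp\{\text{Jordan blocks belonging to }\lambda\text{ with }m\ge h\}\qquad(h\ge1).$$
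The size of $(\alpha,\beta,\gamma)$ is the number of variables. Every triple arises, even over an arbitrary infinite field: for each $l$ take $\gamma_l$ Jordan blocks with $m=1$ belonging to $\lambda_l$, the $\lambda_l$ being distinct. We write $\sharp\gamma$ for the number of entries of $\gamma$.

\begin{prop}\label{pencil}
The cokernel $N$ of a matrix with triple $(\alpha,\beta,\gamma)$ has Hilbert series $\Phi_{\alpha,\beta,\gamma}$. If $|\beta|>0$, then $\depth N=\sharp\{i\mid\alpha_i=0\}$. If $|\beta|=0$, then
$$\depth N=\begin{cases}\rho&\text{if }|\alpha|+\sharp\gamma\le1,\\
\rho+\min\{\gamma_1,\gamma_2\}&\text{if }|\alpha|=0\text{ and }\sharp\gamma=2,\\
\rho+1&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
The module $N$ is multigraded by the degrees $\bn=(n_i)$ in the variables of the different blocks. We claim that multiplication in $\Sigma$ induces an isomorphism
\begin{equation}\label{multi}
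N_\bn\cong\big[\Sigma/(\Gamma_i\mid n_i>0)\big]_{1+\sum n_im_i}.
\end{equation}
Suppose first that all $\Gamma_i$ are zero. The map
$$\Sigma_1\otimes\bigotimes_i\mathrm{Sym}^{n_i}(\Sigma_{m_i})\to\Sigma_{1+\sum n_im_i}$$
is onto, kills the relations, and sends monomials to monomials. A monomial on the left consists of one distinguished letter $\ve_1$ or $\ve_2$, together with $n_i$ groups of $m_i$ letters for each $i$. The relations allow us to exchange the distinguished letter with any other letter. These transpositions generate all permutations, so monomials with the same image are equal in $N$. This proves \eqref{multi} when all $\Gamma_i=0$. The general case follows by factoring out the linear forms in the spaces $\Gamma_i$.

We add up the dimensions in \eqref{multi}. The multidegrees involving only scroll blocks contribute
$$\sum_{\bn\in\mathbb Z_{\ge0}^\rho}(2+\bn\cdot\alpha)z^{|\bn|}=\theta^\rho\big(2+|\alpha|(\theta-1)\big).$$
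Two coprime forms of degrees $m,m'$ generate all forms of $\Sigma$ of degree at least $m+m'-1$. So the other nonzero components are of two kinds.
\begin{itemize}
\item Apart from scroll blocks, $\bn$ involves only Jordan blocks belonging to one $\lambda$. Then $\dim_kN_\bn$ is the least $m$ among the Jordan blocks involved. These components contribute $\theta^\rho\sum_{h\ge1}(\theta^{\gamma_{\lambda,h}}-1)$.
\item Apart from scroll blocks, on which it has multidegree $\bn'$, the multidegree $\bn$ involves a single nilpotent block, with exponent one. Then $\dim_kN_\bn=\max\{0,m-2-\bn'\cdot\alpha\}$.
\end{itemize}
The total is $\Phi_{\alpha,\beta,\gamma}$.

Suppose that $\beta_j>0$ for some $j$. The unused variables form a regular sequence on $N$. After removing them, all $\alpha_i$ are positive, and the components involving the $j$-th nilpotent block form a nonzero submodule of finite length. This gives the first formula for the depth.

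Now let $|\beta|=0$. The variables of the nilpotent blocks kill $N$ and may be discarded. In the $i$-th scroll block, factor out the linear form $\langle\lambda^{\alpha_i}\rangle$, where $\lambda$ belongs to no Jordan block. This removes $\alpha_i$ from $\alpha$ and appends $\alpha_i$ entries $1$ to $\gamma$. The Hilbert series is multiplied by $1-z$, so the linear form is a nonzerodivisor. Repeating this step, we are reduced to the case where all blocks are Jordan blocks.

For each $\lambda$ that occurs, let $m_\lambda$ be the largest $m_i$ among its blocks, and put
$$N^\lambda=k[\lambda,Z_i]/(\lambda^{m_\lambda},\ \lambda^{m_i}Z_i),$$
where $i$ runs over these blocks, $\deg\lambda=0$, and $\deg Z_i=1$. Map $\Sigma$ to $k[\lambda]$ by setting a linear form independent of $\lambda$ equal to $1$. A variable $\langle f\rangle$ of the $i$-th block acts on $N^\lambda$ as $fZ_i$, and the variables of the blocks not belonging to $\lambda$ act as zero. The factors $\lambda^{h-1}N^\lambda/\lambda^hN^\lambda$, for $1\le h\le m_\lambda$, are polynomial rings of dimension $\gamma_{\lambda,h}$. The last one has the least dimension and is a submodule. Hence $\bigoplus_\lambda N^\lambda$ has depth $\min_l\gamma_l$ when $\gamma$ is not empty.

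By \eqref{multi} the natural map $N\to\bigoplus_\lambda N^\lambda$ is bijective in positive degrees. In degree zero it is $\Sigma_1\to\bigoplus_\lambda k[\lambda]/(\lambda^{m_\lambda})$. The target has dimension $\sum m_\lambda=\sharp\gamma$, and the kernel consists of the linear forms divisible by $\prod\lambda^{m_\lambda}$. If $\sharp\gamma\le1$, the kernel is nonzero and $\depth N=0$. If $\sharp\gamma=2$, the map is an isomorphism. If $\sharp\gamma\ge3$, it is injective with nonzero cokernel of finite length, and $\depth N=1$.
\end{proof}

\section{Examples}

The following construction extends the example in \cite[Section 5]{GNO2}, whose Sally module is $B_+$. Let $D$ be an Artinian local ring with infinite residue field $k$, and let $H$ be a finitely generated $D$-module. Let $M$ be a submodule of $H[X]=H[X_1,\dots,X_d]$ generated by homogeneous elements $f_1,\dots,f_r$ of degrees $\delta_i\in\{1,2\}$. Put $\Lambda=D[[a_1,\dots,a_d]]$, $\q=(a_1,\dots,a_d)\Lambda$, and $H_\Lambda=H\otimes_D\Lambda$. On the $\Lambda$-module
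$$A=\Lambda\oplus\bigoplus_{i=1}^r\bigoplus_{j=1}^{\delta_i}\Lambda y_i^j\oplus H_\Lambda$$
we define a commutative $\Lambda$-algebra structure by the rules
$$y_i^{\delta_i+1}=f_i(a_1,\dots,a_d)\in\q^{\delta_i}H_\Lambda,\qquad y_iy_l=0\ \ (i\ne l),\qquad y_iH_\Lambda=H_\Lambda^2=0 .$$
This is associative, since any product of powers of $y_i$ with total exponent greater than $\delta_i+1$ is zero. Let $Q=\q A$ and $I=Q+(y_1,\dots,y_r)$.

\begin{thm}\label{construct}
The ring $A$ is Cohen-Macaulay local of dimension $d$ with residue field $k$, the ideal $Q$ is a minimal reduction of $I$, and
$$S\cong M\oplus D[X](-1)^p,\qquad p=\sharp\{i\mid\delta_i=2\}.$$
Here $T$ acts through its factor ring $D\otimes_AT=D[X]$.
\end{thm}

\begin{proof}
The summands other than $\Lambda$ form a nilpotent ideal, and $a_1,\dots,a_d$ is a regular sequence on every nonzero summand. This proves the assertions on $A$ and $Q$. For $n\ge1$ we have
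\begin{align*}
Q^nI&=\q^{n+1}\oplus\bigoplus_{i,j}\q^ny_i^j\oplus\q^{n+1}H_\Lambda,\\
I^{n+1}&=\q^{n+1}\oplus\bigoplus_{i,j}\q^{n+1-j}y_i^j\oplus\Big(\q^{n+1}H_\Lambda+\sum_{\delta_i\le n}\q^{n-\delta_i}f_i(a_1,\dots,a_d)\Big).
\end{align*}
As $\bigoplus_n\q^nH_\Lambda/\q^{n+1}H_\Lambda=H[X]$, the quotient is $M_n\oplus(\q^{n-1}/\q^n)^p$. It is killed by $\q$, by the $y_i$, and by $H_\Lambda$, and $a_it$ acts as $X_i$.
\end{proof}

\begin{cor}\label{converse}
Let $N$ be the quotient of $H[X_1,\dots,X_w]$ by a submodule generated in degree one. For every $d\ge w+2$ there is an ideal with $\e_2=0$ and $I^3=QI^2$, in a $d$-dimensional Cohen-Macaulay local ring, for which $N$ is the module in Theorem \ref{e2}. Hence, over all dimensions, the series $\Phi_I$ of the ideals with $\e_2=0$ are exactly the Hilbert series of such modules $N$.
\end{cor}

\begin{proof}
Apply the construction to the module $M$ generated by the relations of $N$ and by $X_iH$ for $w<i\le d$. The ideal $J=I+H_\Lambda$ satisfies $J^2=QJ$, and $\bigoplus_nJ^{n+1}/I^{n+1}=H[X]/M=N$ has dimension at most $d-2$. Now use Theorem \ref{e2}.
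\end{proof}

\begin{ex}\label{types}
All the types of Theorem \ref{main} come from Theorem \ref{construct}. With $D=k$, take for $M$ the module $(X_1^2)\subseteq B$ in type (a), $(X_1,\dots,X_c)\oplus(X_1)\subseteq B^2$ in type (b), $(X_1,\dots,X_c,q)\subseteq B$ in type (c), and the module of syzygies of $X_1,X_2,X_3$ in type (d). For type (e) take $H=D$ of length two, and let $M$ be the ideal displayed there. For type (f) take $D=k$ and the image of any two-rowed linear matrix over $B$ with small cokernel.
\end{ex}

\begin{proof}[Proof of Theorem \ref{hilb}]
Let $s=2$. In type (f), Proposition \ref{pencil} shows that $\Phi_I=\Phi_{\alpha,\beta,\gamma}$ for some triple. If moreover $I^3=QI^2$, then $N=B^2/S$ is the cokernel of a linear matrix over $B$ itself, so the triple can be chosen of size $d$. In the other types, the series in the table of Theorem \ref{main} is $\Phi_{\alpha,\beta,\gamma}$, where $\alpha$ consists of $\rho$ zeros and
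$$\begin{array}{c|ccccc}
&\mathrm{(a)}&\mathrm{(b)}&\mathrm{(c)}&\mathrm{(d)}&\mathrm{(e)}\\ \hline
\rho&d-1&d-c&d-c-1&d-2&d-c\\
\beta&(1)&\emptyset&(1)&\emptyset&\emptyset\\
\gamma&\emptyset&(c-1)&(c)&(1)&(c-b)
\end{array}$$
with an entry $0$ of $\gamma$ omitted. In types (b), (d), (e) the size is at most $d$. In all cases the pole of $\Phi_I$ at $z=1$ has order less than $d$, by \eqref{sum}.

Conversely, take a triple of size at most $d$ whose series has a pole of order less than $d$. Any triple satisfies these conditions for large $d$. Appending zeros to $\beta$ does not change the series, so we may assume that the size is $d$. Let $M\subseteq B^2$ be the image of a linear matrix with this triple. Then $B^2/M$ has Hilbert series $\Phi_{\alpha,\beta,\gamma}$ and dimension less than $d$, so $M$ has rank two. Theorem \ref{construct} provides an ideal with $S\cong M$. By Proposition \ref{basic} it has $s=2$, $I^3=QI^2$, and $\Phi_I=\Phi_{\alpha,\beta,\gamma}$.
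\end{proof}

\begin{cor}\label{dimtwo}
Let $d=2$ and $\e_1=\e_0-\ell_A(A/I)+2$. Then $\nu(n)=\e_2$ for all $n\ge2$, and either $\nu(1)=\e_2=3$ or $0\le\e_2\le\nu(1)\le2$. All seven possibilities occur.
\end{cor}

\begin{proof}
Types (a), (b), (c) give $(\nu(1),\e_2)=(3,3),(2,2),(1,1),(2,1)$. If $\e_2=0$, then $\Phi_I$ is a polynomial, so $\alpha$ and $\gamma$ are empty and $\Phi_I=2+|\beta|z$. Proposition \ref{caseA} shows that $\ell_A(S_1)\ge2$ in this case, whence $\nu(1)=4-\ell_A(S_1)\le2$. The values $\nu(1)=0,1$ occur by Theorem \ref{hilb}.

For the last value, take $A=k[[x^5,x^4y,\dots,y^5]]$, $Q=(x^5,y^5)$, and $I=Q+(x^4y,xy^4)$. Then $\m^2=Q\m$, and $\ell_A(\m^{n+1}/I^{n+1})$ counts the integers between $0$ and $5(n+1)$ that are not sums of $n+1$ elements of $\{0,1,4,5\}$. These integers are $2,3$ for $n=0$ and $3,7$ for $n=1$, and there are none for $n\ge2$. Theorem \ref{e2}, with $J=\m$, gives $s=2$ and $\Phi_I=2+2z$.
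\end{proof}

\begin{ex}\label{large}
Let $d\ge4$. Theorem \ref{hilb} yields the following ideals with $s=2$, $\e_2=0$, and $I^3=QI^2$.

(1) Take $\alpha=\beta=\emptyset$, and let $\gamma$ be any partition of $d-2$. Then
$$\e_i=(-1)^i\,\sharp\{l\mid\gamma_l=d-i+1\}\qquad(2\le i\le d).$$
So the number of sequences $(\e_2,\dots,\e_d)$ in rank two is at least the number of partitions of $d-2$.

(2) Take $\alpha=(1)$, $\beta=(d-3)$, and $\gamma=\emptyset$. Then
$$\ell_A(A/I^{n+1})=\e_0\binom{n+d}{d}-\e_1\binom{n+d-1}{d-1}+\max\{n+2,\,d\}\qquad(n\ge1).$$
This function differs from the Hilbert polynomial for every $n$ with $1\le n\le d-3$. Thus the rank of the Sally module and the reduction number together do not bound the postulation number.
\end{ex}

\end{document}
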